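\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title[The exact range of the Hodge-Riemann relations]{The exact range of the Hodge-Riemann relations for Schur classes of ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every partition $\lambda$ and rank $e$ we determine the bidegrees $(p,q)$ in which the Schur class $s_\lambda(E)$ of every ample bundle of rank $e$ has the Hard Lefschetz and Hodge-Riemann properties. They are given by $\min(p,q)\le r$ for an explicit $r\in\{1,2,\infty\}$. In particular all staircase Schur classes satisfy the Hodge-Riemann relations on $H^{2,2}$. We also prove that a characteristic class satisfies these relations in all bidegrees, for all ample bundles, if and only if it is a product of non-negative linear forms in the Chern roots.
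\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $d=p+q+k$ and let $h$ be a K\"ahler class. A class $\Omega\in H^{k,k}(X;\R)$ defines a Hermitian form
$$Q_\Omega(\alpha,\beta)=i^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_X\alpha\,\bar\beta\,\Omega\qquad\text{on }H^{p,q}(X).$$
We say that $\Omega$ has the \emph{Hard Lefschetz property} on $H^{p,q}(X)$ if multiplication by $\Omega$ is an isomorphism onto $H^{d-q,d-p}(X)$. It has the \emph{Hodge-Riemann property} there, with respect to $h$, if $Q_\Omega$ is positive definite on
$$P_\Omega=\{\alpha\in H^{p,q}(X):\alpha\,\Omega\,h=0\}.$$
The second property implies the first, and classical Hodge theory gives both for $\Omega=h^k$.

Ross and Toma \cite[Theorem 1.1]{RT1} proved that both hold on $H^{1,1}(X)$ for the Schur class $s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))$ of an ample bundle of rank $e\ge\lambda_1$. They also showed that the Hodge-Riemann property can fail on $H^{2,2}(X)$ for $c_2$ in rank three. Our main result gives the range of validity of their theorem for every partition and every rank.

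Let $\rho_m=(m,m-1,\dots,1)$ be the staircase partition, with $\rho_0$ empty. Let $\bar\lambda$ be obtained from $\lambda$ by deleting the parts equal to $e$, and put
$$r(\lambda,e)=\begin{cases}\infty&\text{if }\bar\lambda=\rho_m\text{ with }m\in\{0,1,e-1\},\\ 2&\text{if }\bar\lambda=\rho_m\text{ with }2\le m\le e-2,\\ 1&\text{if $\bar\lambda$ is not a staircase.}\end{cases}$$

\begin{theorem}\label{thm:A}
Let $\lambda$ be a partition with $\lambda_1\le e$, let $p,q\ge0$, and set $r=r(\lambda,e)$ and $d=p+q+|\lambda|$.
\begin{enumerate}
\item Suppose $\min(p,q)\le r$. Then for every ample bundle $E$ of rank $e$ on a projective manifold $X$ of dimension $d$, the class $s_\lambda(E)$ has the Hard Lefschetz and Hodge-Riemann properties on $H^{p,q}(X)$, with respect to every K\"ahler class.
\item Suppose $\min(p,q)>r$. Then there are a projective manifold $X$ of dimension $d$ and a direct sum $E$ of $e$ ample line bundles on $X$ such that $s_\lambda(E)$ has neither property on $H^{p,q}(X)$.
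\end{enumerate}
Part (1) also holds for K\"ahler twisted bundles on compact K\"ahler manifolds (see \S\ref{sec:twist}). For finite $r$ its hypothesis can be weakened to $H^{p-r-1,q-r-1}(X)=0$.
\end{theorem}

For example, if $E$ is ample of any rank $e\ge2$ on a sevenfold, then
$$\int_X\alpha^2\,(c_1c_2-c_3)(E)>0$$
for every non-zero $\alpha\in H^{2,2}(X;\R)$ with $\alpha\,(c_1c_2-c_3)(E)\,h=0$. The analogous statement on $H^{3,3}$ of ninefolds is false in every rank $e\ge4$. Theorem \ref{thm:products} extends part (1) to products of Schur classes of different bundles.

\begin{center}*\end{center}

The Schur classes with $r=\infty$ are $c_e^a$, $c_e^ac_1$ and $c_e^a\prod_{i<j}(x_i+x_j)$, where the $x_i$ are the Chern roots. Call a non-zero polynomial \emph{split} if, like these, it is a product of linear forms with non-negative coefficients. Our second result shows that this condition is the right one for arbitrary characteristic classes.

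\begin{theorem}\label{thm:B}
Let $g\in\R[x_1,\dots,x_e]$ be symmetric and homogeneous of degree $k\ge1$, with $g(1,\dots,1)>0$. The following are equivalent.
\begin{enumerate}
\item $g$ is split.
\item $g(E)$ has the Hodge-Riemann property in all bidegrees, for every K\"ahler twisted bundle $E$ of rank $e$ on a compact K\"ahler manifold and every K\"ahler class $h$.
\item $g(E)$ has the Hodge-Riemann property in all bidegrees, for every ample bundle $E$ of rank $e$ on a projective manifold and every ample class $h$.
\item $g(E\tw{th})$ has the Hard Lefschetz property in all bidegrees, for all $E,h$ as in (3) and all real $t\ge0$.
\end{enumerate}
\end{theorem}

The assumption $g(1,\dots,1)>0$ only fixes a sign, as one sees from $\mathcal O(1)^{\oplus e}$ on $\P^k$.\\

\noindent{\bf Comparison with other work: } Bidegree $(0,0)$ of Theorem \ref{thm:A}(1) is the theorem of Fulton-Lazarsfeld \cite{FL}, and bidegree $(1,1)$ is \cite{RT1}; see also \cite{RT2,RT3}. Lu-Zheng \cite{LZ} proved the Hodge-Riemann property for all Schur classes when $H^{p-2,q-2}(X)=0$. Li-Zheng \cite{LiZ} extended this to compact K\"ahler manifolds and to certain nef twisted bundles. This vanishing hypothesis never holds if $p=q\ge2$. Products of top Chern classes need no such hypothesis \cite{BG,LZ}; see also \cite{Lin}. These results cover the cases $r=1$ and, for projective $X$, $r=\infty$ of part (1). What is new in Theorem \ref{thm:A} is the case $r=2$ of part (1), together with part (2). The counterexample to Hard Lefschetz in \cite[Example 9.2]{RT1} uses a real twist, whereas ours are vector bundles.

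Larson-Stapledon \cite{LS} take a different approach to higher degrees. For every $\lambda$ they prove semipositivity of $Q_{s_\lambda(E)}$ on a subspace of $H^{p,p}$ cut out by a system of equations involving the $s_\mu(E)$ with $\mu\supseteq\lambda$. Our proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:B} is a short application of their Vandermonde construction, and the substance of that theorem is the converse. General polynomials with the Hodge-Riemann property for $\min(p,q)\le1$ are studied in \cite{RSW,LZ}. In two variables, higher Hodge-Riemann relations are related to totally positive Toeplitz matrices in \cite{MMS}.\\

\noindent{\bf Main ideas in the proofs: } For the positive results it is enough to bound the number of negative eigenvalues of $Q_\Omega$. As in \cite{FL,RT1} we write a Schur class as the pushforward of the top Chern class of a nef bundle. When $H^{p-2,q-2}(X)\ne0$ the form upstairs may have too many negative eigenvalues. A staircase class is, up to a constant, the class of a symmetric degeneracy locus \cite{JLP,HT}. In this case the Pieri rule for Schur $P$-polynomials lets us find the surplus negative directions, and shows that they are asymptotically orthogonal to $H^{p,q}(X)$.

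For the counterexamples we degenerate $s_\lambda$ to one of three small polynomials having the wrong signature. This gives a kernel at some real parameter, which we make rational using a weak form of the Hilbert-Kamke theorem.

For Theorem \ref{thm:B} we test $g$ on powers of an abelian surface. The Hard Lefschetz property forces a solution of the discrete Nahm equations of Braam-Austin \cite{BA} to exist for all time. Such a solution accumulates at commuting matrices, so its spectral curve splits.\\

\noindent{\bf Organization: } After the preliminaries in \S\ref{sec:prelim}, we treat split polynomials in \S\ref{sec:split}. The two parts of Theorem \ref{thm:A} are proved in \S\ref{sec:schur} and \S\ref{sec:fail}. The proof of Theorem \ref{thm:B} is completed in \S\ref{sec:all}, and \S\ref{sec:questions} records what we do not settle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
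Manifolds are connected, compact and K\"ahler, and pullbacks are omitted from the notation. We write $\P(E)$ for the bundle of one dimensional quotients, and $n_-(Q)$ for the number of negative eigenvalues of a form $Q$. The usual Schur polynomial is
$$S_\mu=\det(x_a^{\mu_b+e-b})/\det(x_a^{e-b}),$$
so $s_\lambda=S_{\lambda'}$ with $\lambda'$ the conjugate partition. Following \cite{RT1}, define $s_\lambda^{(i)}$ by $s_\lambda(x_1+t,\dots,x_e+t)=\sum_is_\lambda^{(i)}t^i$.

Our main input is the mixed Hodge-Riemann theorem \cite{DN,Ca}: a product of K\"ahler classes has the Hodge-Riemann property in all bidegrees, with respect to any K\"ahler class.

\subsection{Twisted vector bundles}\label{sec:twist}
For a vector bundle $E_0$ and $\delta\in H^{1,1}(X;\R)$, the twisted bundle $E=E_0\tw\delta$ has the Chern roots of $E_0$ shifted by $\delta$. We call $E$ \emph{K\"ahler} (resp.\ \emph{nef}) if its tautological class $\xi=c_1(\mathcal O_{\P(E_0)}(1))+\delta$ is K\"ahler (resp.\ a limit of K\"ahler classes). Ample bundles are K\"ahler, and a K\"ahler class is $c_1$ of a K\"ahler twisted bundle of rank one.

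Pullbacks and quotients of nef twisted bundles are nef. Let $h$ be K\"ahler. If $E$ is nef then $E\tw h$ is K\"ahler, and if $E$ is K\"ahler then so is $E\tw{-\epsilon h}$ for small $\epsilon$.

Tensor products of nef twisted bundles are nef. This is standard for algebraic twists, and in general one can argue as follows. We may assume both factors are K\"ahler. By \cite[Theorem 1.2]{Be}, the adjoint direct image of a semipositive line bundle under a proper K\"ahler submersion is Nakano semipositive. Apply this locally on $X$ to $\mathcal O_{\P(E_0)}(n+e)$, absorbing a potential of $\delta$ into the metric. It gives metrics on $S^nE_0$ with Griffiths curvature at least $-n\delta-O(1)$. Each Schur functor of $E_0$ of weight $n$ is a quotient of a product of at most $e$ symmetric powers, so it satisfies the same bound. By the Cauchy formula $S^n(E_0\otimes E_0')$ has curvature at least $-n(\delta+\delta')-O(1)$. Now pass to the quotient $\mathcal O(n)$ on $\P(E_0\otimes E_0')$ and let $n\to\infty$.

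\subsection{The index bound}
Given $X$ and $(p,q)$, put
$$b_j=\dim H^{p-j,q-j}(X),\qquad\nu^{p,q}(X)=b_1-b_2+b_3-\cdots.$$
Since $p+q\le d$, the classical Hard Lefschetz theorem shows that $b_j=0$ implies $b_{j+1}=0$ for $j\ge0$. We say that $\Omega$ satisfies the \emph{index bound} on $H^{p,q}(X)$ if $n_-(Q_\Omega)\le\nu^{p,q}(X)$. This is a closed condition on $\Omega$.

\begin{lemma}\label{lem:decomp}
Suppose $h^{2j}\Omega$ has the Hodge-Riemann property on $H^{p-j,q-j}(X)$ for all $j\ge1$. Then $Q_\Omega$ is non-degenerate on $hH^{p-1,q-1}(X)$, there is an orthogonal decomposition $H^{p,q}(X)=hH^{p-1,q-1}(X)\oplus P_\Omega$, and
$$n_-(Q_\Omega)=\nu^{p,q}(X)+n_-(Q_\Omega|_{P_\Omega}).$$
\end{lemma}
\begin{proof}
By induction $Q_{h^2\Omega}$ is non-degenerate with $n_-=\nu^{p-1,q-1}(X)$. We have $Q_\Omega(h\alpha,h\beta)=-Q_{h^2\Omega}(\alpha,\beta)$. Hence $Q_\Omega$ is non-degenerate on $hH^{p-1,q-1}(X)$, with $b_1-\nu^{p-1,q-1}=\nu^{p,q}$ negative eigenvalues. By Poincar\'e duality the orthogonal complement is $P_\Omega$.
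\end{proof}

The next lemma turns index bounds into strict inequalities. The ideas of differentiating along a twist and passing to $X\times\P^1$ come from \cite{RT1,RT3}. We write $\tau$ for the hyperplane class of a projective space factor.

\begin{lemma}\label{lem:strict}
Let $\Omega_t\in H^{k,k}(X;\R)$ be a polynomial in $t$ whose leading coefficient is a positive multiple of $h^k$, and let $I=(a,\infty)$. Suppose that for all $t\in I$ and $j\ge0$ the index bound holds for $h^{2j}\Omega_t$ on $H^{p-j,q-j}(X)$, and for $h^{2j}(h\Omega_t+\tau\dot\Omega_t)$ on $H^{p-j,q-j}(X\times\P^1)$. Then $\Omega_t$ has the Hodge-Riemann property on $H^{p,q}(X)$ for all $t\in I$.
\end{lemma}
\begin{proof}
By induction on $\min(p,q)$, Lemma \ref{lem:decomp} applies to $\Omega_t$. So $Q_{\Omega_t}\ge0$ on $P_t:=P_{\Omega_t}$.

We claim that also $Q_{\dot\Omega_t}\ge0$ on $P_t$. The form of $h\Omega_t+\tau\dot\Omega_t$ on $H^{p,q}(X)\oplus\tau H^{p-1,q-1}(X)$ is
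$$\alpha+\tau\beta\longmapsto Q_{\dot\Omega_t}(\alpha,\alpha)+2\operatorname{Re}Q_{\Omega_t}(\alpha,h\beta).$$
The subspace $\tau H^{p-1,q-1}(X)$ is isotropic of dimension $b_1$, is orthogonal to $P_t$, and meets the radical trivially. A negative vector in $P_t$ would therefore give $n_-\ge b_1+1$. But $\nu^{p,q}(X\times\P^1)=b_1$, which proves the claim.

Fix $t_0\in I$ and $0\neq\alpha\in P_{t_0}$. Let $\alpha_t$ be the projection of $\alpha$ to $P_t$ along $hH^{p-1,q-1}(X)$. Then $f(t)=Q_{\Omega_t}(\alpha_t,\alpha_t)$ is real analytic and non-negative on $I$. As $\dot\alpha_t\in hH^{p-1,q-1}(X)$ is orthogonal to $P_t$, we get $f'(t)=Q_{\dot\Omega_t}(\alpha_t,\alpha_t)\ge0$. If $f(t_0)=0$ then $f$ vanishes on $(a,t_0]$, hence on $I$. However, as $t\to\infty$ the class $\alpha_t$ tends to a non-zero element of $P_{h^k}$, so $f(t)>0$ for large $t$. Thus $f(t_0)>0$.
\end{proof}

We will apply this to $\Omega_t=\prod_ig_i(E_i\tw{th})$, for which
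\begin{equation}\label{eq:P1}
h\Omega_t+\tau\dot\Omega_t=h\prod_ig_i(E_i\tw{th+\tau}).
\end{equation}

\section{The Hodge-Riemann property for split polynomials}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $E_1,\dots,E_n$ be K\"ahler twisted bundles on $X$ and let $g_1,\dots,g_n$ be split symmetric polynomials. Then $\Omega=\prod_ig_i(E_i)$ has the Hodge-Riemann property in all bidegrees, with respect to any K\"ahler class $h$. If the $E_i$ are only nef, $\Omega$ satisfies the index bound in all bidegrees.
\end{proposition}
\begin{proof}
Suppose first that there is one bundle $E$, of rank $e$. Following \cite{LS}, let $\pi:Y\to X$ be the $e$-th fibre power of $\P(E)$, with tautological classes $\xi_1,\dots,\xi_e$, and put $\Delta=\prod_{a<b}(\xi_a-\xi_b)$. With $N=\binom e2$, reading off the coefficient of $\prod_a\xi_a^{e-1}$ gives
\begin{equation}\label{eq:delta}
\pi_*\Delta^2=(-1)^Ne!.
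\end{equation}
The polynomial $\sum_j(-1)^jc_j(E)T^{e-j}-\prod_a(T-\xi_a)$ has degree less than $e$ and vanishes at every $\xi_a$. By Cramer's rule $\Delta$ kills its coefficients. Hence $f(\xi)\Delta=f(E)\Delta$ for every symmetric polynomial $f$. In particular $\theta=\sum_a\xi_a-c_1(E)$ satisfies $\theta\Delta=0$.

For small $\epsilon>0$ the classes $\omega_a=\xi_a+\epsilon\theta$ and $\tilde h=h+\epsilon\theta$ are K\"ahler on $Y\subset\P(E)^e$, since each is a sum of K\"ahler classes pulled back from all the factors. So $g(\omega)$ is a product of K\"ahler classes, and
$$g(\omega)\Delta=\Omega\Delta,\qquad\tilde h\Delta=h\Delta.$$
If $0\ne\alpha\in P_\Omega$, then $\alpha\Delta\in H^{p+N,q+N}(Y)$ is killed by $g(\omega)\tilde h$ and is non-zero by \eqref{eq:delta}. The mixed Hodge-Riemann theorem gives
$$0<Q_{g(\omega)}(\alpha\Delta,\alpha\Delta)=e!\,Q_\Omega(\alpha,\alpha).$$
For several bundles take the fibre product of the spaces $Y$, the product of the classes $\Delta$ and the sum of the classes $\theta$. The last assertion follows from Lemma \ref{lem:decomp} and continuity.
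\end{proof}

\section{The Hodge-Riemann property for Schur classes}\label{sec:schur}

\subsection{Statement}

\begin{theorem}\label{thm:products}
Let $E_1,\dots,E_n$ be K\"ahler twisted bundles on $X$ and let $\Omega=\prod_ig_i(E_i)$ have degree $d-p-q$. Assume one of the following.
\begin{enumerate}
\item[(I)] $H^{p-2,q-2}(X)=0$, and each $g_i$ is split or a non-zero Schur polynomial.
\item[(II)] $H^{p-3,q-3}(X)=0$, and each $g_i$ is split or of the form $s_{\rho_m}$ with $1\le m<\operatorname{rk}E_i$.
\end{enumerate}
Then $\Omega$ has the Hodge-Riemann property on $H^{p,q}(X)$ with respect to any K\"ahler class $h$.
\end{theorem}

We have $s_\lambda=c_e^as_{\bar\lambda}$ for some $a$, and $c_e$, $s_{\rho_1}=c_1$ and $s_{\rho_{e-1}}=\prod_{i<j}(x_i+x_j)$ are split. So Theorem \ref{thm:products} and Proposition \ref{prop:split} imply Theorem \ref{thm:A}(1), including its extensions.

In each case it suffices to prove the index bound for all data satisfying the hypothesis. Indeed, the bound then holds for nef $E_i$ by continuity. The hypotheses are stable under adding factors $h$, lowering $(p,q)$ to $(p-j,q-j)$ and passing to $X\times\P^1$. So by \eqref{eq:P1}, Lemma \ref{lem:strict} applies on an interval $(-\epsilon,\infty)$.

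\subsection{Case (I)}
This case is essentially contained in \cite{LZ,LiZ}. We include a proof for completeness.

Let $U$ be the universal rank $l$ quotient of $\C^{l+e}$ on the Grassmannian, with $l$ large. The dual Cauchy formula \cite[I.4, Example 5]{Mac} reads $c_{el}(E\boxtimes U)=\sum_\kappa s_\kappa(E)\sigma_\kappa$, where $\sigma_\kappa$ runs through the Schubert basis. Let $T$ be a Bott-Samelson resolution of the Schubert variety dual to $\sigma_\lambda$. Then $s_\lambda(E)$ is the pushforward of $c_{el}(E\boxtimes U)$ from $X\times T$, and $T$ has only cohomology of type $(j,j)$.

Do this for every Schur factor of $\Omega$, and let $T$ now denote the product of the resulting varieties. Then $Q_\Omega$ is the restriction of a form on $H^{p,q}(X\times T)$ which satisfies the index bound, by Proposition \ref{prop:split}. Since $b_2=0$ we have $\nu^{p,q}(X\times T)=b_1=\nu^{p,q}(X)$. This proves case (I).

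\begin{lemma}\label{lem:definite}
Suppose $H^{p-1,q-1}(X)=0$. Let $\Omega'$ be a product as in (I), let $E$ be K\"ahler of rank at least $\lambda_1$, and let $0\le i\le|\lambda|$ be such that $\Omega's_\lambda^{(i)}(E)$ has degree $d-p-q$. Then its form is positive definite on $H^{p,q}(X)$.
\end{lemma}
\begin{proof}
Write $E=E'\tw{\epsilon h}$ with $E'$ K\"ahler and $\epsilon>0$, so that
$$s_\lambda^{(i)}(E)=\sum_{j=i}^{|\lambda|}\binom ji(\epsilon h)^{j-i}s^{(j)}_\lambda(E').$$
The class $\Omega'h^{j-i}s_\lambda^{(j)}(E')$ is the pushforward of $\Omega'h^{j-i}s_\lambda(E'\tw\tau)$ from $X\times\P^j$. As $\nu^{p,q}(X\times\P^j)=0$, its form is semipositive by (I). For $j=|\lambda|$ the class is a positive multiple of $\Omega'h^{|\lambda|-i}$. Its form is definite by (I), because all of $H^{p,q}(X)$ is primitive.
\end{proof}

\subsection{A pushforward formula}
Let $E$ have rank $e$ and let $1\le m<e$. Let $\pi:Z\to X$ be the Grassmann bundle of rank $m$ quotients, with tautological sequence $0\to K\to E\to U\to0$. Put
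$$F=S^2E/S^2K,\qquad f=\operatorname{rk}F,\qquad D=c_1(U)-c_1(E).$$

\begin{lemma}\label{lem:push}
As $\epsilon\to0$,
\begin{align*}
\pi_*\,c_f(F\tw{\epsilon D})&=2^ms_{\rho_m}(E)+O(\epsilon),\\
\pi_*\big(D\,c_f(F\tw{\epsilon D})\big)&=O(\epsilon^m),\\
\pi_*\big(D^2c_f(F\tw{\epsilon D})\big)&=-2\epsilon^{m-1}s_{\rho_{m+1}}^{(m-1)}(E)+O(\epsilon^m).
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathsf P_\mu$ be the Schur $P$-polynomial of a strict partition $\mu$. We use the identity $\mathsf P_{\rho_m}=s_{\rho_m}$ and the Pieri rule $c_1\mathsf P_\mu=\sum\mathsf P_{\mu^+}$, summed over the strict partitions obtained from $\mu$ by adding one box \cite[III.8]{Mac}. For a partition $\kappa$ with at most $m$ parts one has (compare \cite{Pr})
\begin{align*}
\pi_*\big(S_\kappa(U)c_f(F)\big)&=\sum_{|J|=m}S_\kappa(x_J)\prod_{\substack{i\le j\\ i,j\in J}}(x_i+x_j)\prod_{i\in J,\,j\notin J}\frac{x_i+x_j}{x_i-x_j}\\
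&=2^m\mathsf P_{\rho_m+\kappa}(E).
\end{align*}
The first equality is the pushforward formula for a Grassmann bundle. The second is the definition \cite[III (2.2)]{Mac} at $t=-1$, after summing over the orderings of $J$.

Multiplying $S_\kappa(U)$ by $c_1(U)$ adds a box to one of the first $m$ rows of $\rho_m+\kappa$. Multiplying by $c_1(E)$ gives the same terms, and also creates a new row if $\kappa_m\ge1$. Hence
$$\pi_*\big(DS_\kappa(U)c_f(F)\big)=\begin{cases}-2^m\mathsf P_{(\rho_m+\kappa,1)}(E)&\text{if }\kappa_m\ge1,\\0&\text{if }\kappa_m=0.\end{cases}$$
Expand $D^{j-1}$ in powers of $c_1(U)$. The only $\kappa$ with $|\kappa|\le m$ and $\kappa_m\ge1$ is $(1^m)$, and it occurs once in $c_1(U)^m$. Thus
$$\pi_*(D^jc_f(F))=\begin{cases}2^ms_{\rho_m}(E)&j=0,\\0&1\le j\le m,\\-2^ms_{\rho_{m+1}}(E)&j=m+1.\end{cases}$$
These are polynomial identities in the Chern roots, so we may replace $x_i$ by $x_i+t$. This replaces $F$ by $F\tw{2t}$ and $D$ by $D_t=D-(e-m)t$. Expanding $D^j=(D_t+(e-m)t)^j$ gives, modulo $t^j$,
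$$\pi_*\big(D^jc_f(F\tw{2t})\big)\equiv\begin{cases}0&1\le j\le m,\\-2^ms_{\rho_{m+1}}(E\tw t)&j=m+1.\end{cases}$$
Comparing coefficients, $\pi_*(D^jc_{f-i}(F))=0$ for $i<j\le m$, and
$$\pi_*(D^{m+1}c_{f-m+1}(F))=-2s_{\rho_{m+1}}^{(m-1)}(E).$$
The lemma follows from $c_f(F\tw{\epsilon D})=\sum_i\epsilon^iD^ic_{f-i}(F)$.
\end{proof}

\subsection{Case (II)}
We prove the index bound by induction on the number of staircase factors, starting from Proposition \ref{prop:split}. Write $\Omega=\Omega's_{\rho_m}(E)$ and let $Z,F,D$ be as above.

Choose $\eta>0$ with $E\tw{-\eta h}$ nef. Then $F\tw{-2\eta h}$ is nef. As $D$ is relatively ample, $2\eta h+\epsilon D$ is K\"ahler for small $\epsilon>0$, so $F\tw{\epsilon D}$ is K\"ahler. Since $b_3=0$, the Leray-Hirsch theorem gives
$$h^{p-3,q-3}(Z)=0,\qquad h^{p-2,q-2}(Z)=b_2,\qquad h^{p-1,q-1}(Z)=b_1+b_2.$$
So $\nu^{p,q}(Z)=b_1$. By the induction hypothesis, in its nef version, the form of $\Omega'c_f(F\tw{\epsilon D})$ on $H^{p,q}(Z)$ has $n_-\le b_1$. Pull this form back by
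$$H^{p,q}(X)\oplus H^{p-2,q-2}(X)\to H^{p,q}(Z),\qquad(\alpha,\beta)\mapsto\alpha+\epsilon^{-(m-1)/2}hD\beta.$$
By Lemma \ref{lem:push} the pullback converges, as $\epsilon\to0$, to
$$2^mQ_\Omega(\alpha,\alpha)-2Q_\Theta(\beta,\beta),\qquad\text{where }\Theta=h^2\Omega's_{\rho_{m+1}}^{(m-1)}(E).$$
The limit also has $n_-\le b_1$. Lemma \ref{lem:definite} shows that $Q_\Theta$ is positive definite on $H^{p-2,q-2}(X)$. Therefore $n_-(Q_\Omega)\le b_1-b_2=\nu^{p,q}(X)$. This completes the proof of Theorem \ref{thm:products}.\qed

\section{Failure of the Hard Lefschetz property}\label{sec:fail}

\subsection{Sums of powers}
The following is a weak form of the Hilbert-Kamke theorem \cite{Ka}. Put $\gamma(a)=(a,a^2,\dots,a^n)$ and $M*z=(Mz_1,M^2z_2,\dots,M^nz_n)$.

\begin{lemma}\label{lem:kamke}
There is an open ball $W\subset\R^n$ each of whose rational points is a finite sum of vectors $\gamma(a)$ with $a\in\Q_{>0}$.
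\end{lemma}
\begin{proof}
By the inverse function theorem there are balls $W\subsetneq W'$ with a common centre $z^0$ such that every point of $W'$ equals $\sum_{i=1}^n\gamma(a_i)$ with real $a_i\in[1,n+2]$. Let $\Sigma$ be the monoid and $\Lambda$ the group generated by $\gamma(\Z_{>0})$. Then $\Lambda$ has finite index in $\Z^n$.

Put $\theta=1-1/(2n)$, let $M$ be a large real number and let $Z\in M*W$. Then $Z-M^\theta*z^0$ lies in $M*W'$, so it equals $\sum_i\gamma(Ma_i)$. Rounding the $Ma_i$ to integers changes the $j$-th coordinate by $O(M^{j-1})=o(M^{\theta j})$. So $Z\in\Sigma+M^\theta*W$. Iterating until $M$ is bounded, we find a finite set $\Phi\subset\Lambda$ such that $\Lambda\cap(M*W)\subset\Sigma+\Phi$ for all $M\ge1$.

Choose $v\in\Sigma$ with $v+\Phi\subset\Sigma$. If $z\in W$ is rational and $M$ is a large and sufficiently divisible integer, then $M*z-v\in\Lambda\cap(M*W)$. Hence $M*z\in\Sigma$, as required.
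\end{proof}

\subsection{From a wrong signature to a kernel}
Let $A=\R[y_0,\dots,y_m]$ with $m\ge1$, graded by degree. Fix $r\ge1$ and put $\nu=\dim A_{r-1}-\dim A_{r-2}+\cdots$. Write $[y^a]f$ for the coefficient of the monomial $y^a$ in $f$. Call $G\in A_k$ \emph{bad in degree $r$} if there are a split polynomial $\Pi$ (possibly $1$) and a monomial $y^a$ such that the form
$$(\alpha,\beta)\mapsto(-1)^r[y^a](\alpha\beta G\Pi)\qquad\text{on }A_r$$
has $n_->\nu$. This is an open condition. It is preserved by multiplying $G$ by a monomial or a positive constant.

\begin{proposition}\label{prop:kernel}
Let $|\lambda|\ge1$, and suppose $s_\lambda(\ell_1,\dots,\ell_e)$ is bad in degree $r$ for some $\ell_i\in A_1$ with non-negative coefficients. Then there is a direct sum $E$ of $e$ ample line bundles on a projective manifold $X$ of dimension $d=|\lambda|+2r$ such that $s_\lambda(E)$ kills a non-zero class in $H^{r,r}(X)$.
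\end{proposition}
\begin{proof}
We may assume that the $\ell_i$ have positive rational coefficients. Let $M\ge d$ be the degree of $y^a$. Let $Y=(\P^M)^m$, with hyperplane classes $y_1,\dots,y_m$, and put $n=\dim Y$ and $H=H^*(Y;\R)$. For $c\in H$ define
$$\phi_c(f)=\int_Yf(1,y_1,\dots,y_m)\,c\qquad(f\in A_d).$$
By Poincar\'e duality $c\mapsto\phi_c$ is a surjection $H\to A_d^*$.

Let $\cS$ be the set of classes $c=\kappa\prod_{j=1}^s(1+\eta_j)$ with $s\ge n$, $\kappa\in\Q_{>0}$ and $\eta_j$ rational ample classes. For such $c$ let $X_c\subset\P^{s+d-n}\times Y$ be a smooth complete intersection of divisors proportional to $y_0+\eta_j$, where $y_0$ is the hyperplane class of the first factor. Then $\dim X_c=d$, and integration over $X_c$ is a positive multiple of $\phi_c$. As $2r<d$, the Lefschetz hyperplane theorem gives $H^{j,j}(X_c;\R)=A_j$ for $j\le r$. In particular $\nu^{r,r}(X_c)=\nu$.

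We claim that every neighbourhood of a point $c_0\in\cS$ contains a non-empty open set $V$ all of whose rational points lie in $\cS$. Choose rational ample classes $\zeta_1,\dots,\zeta_L$ whose $j$-th powers span $H^{2j}(Y;\R)$ for each $j$. The linear map
$$(\R^n)^L\to H^{>0},\qquad(z_{lj})\mapsto\sum_{l,j}(-1)^{j-1}z_{lj}\zeta_l^j/j$$
is surjective and defined over $\Q$. So for rational $\epsilon>0$ the image $V'$ of $(\epsilon*W)^L$ is open, and each rational $u\in V'$ has a rational preimage in $(\epsilon*W)^L$. By Lemma \ref{lem:kamke}, $\exp u$ is a product of factors $1+b\zeta_l$ with $b\in\Q_{>0}$. As $c_0$ is a unit of $H$, the set $V=\{\kappa c_0\exp u:|\kappa-1|<\epsilon,\ u\in V'\}$ is open, and for small $\epsilon$ it proves the claim.

Put $h=\sum_{j=0}^my_j$ and $G_t=s_\lambda(\ell_1+th,\dots,\ell_e+th)$, and consider the forms $B_{c,t}(\alpha,\beta)=(-1)^r\phi_c(\alpha\beta G_t)$ on $A_r$. The functional $f\mapsto[y^a](f\Pi)$ is $\phi_c$ for
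$$c=\Pi(1,y_1,\dots,y_m)\prod_{j\ge1}y_j^{M-a_j},$$
and this class lies in the closure of $\cS$. So we can choose $V$ as in the claim and a rational $c\in V$ with $n_-(B_{c,0})>\nu$. For large $t$, Hodge theory on $X_c$ gives $n_-(B_{c,t})=\nu$. Hence there are a real $t>0$ and a non-zero $\alpha\in A_r$ such that $c$ lies in the kernel of
$$\Psi_{\alpha,t}:H\to A_r^*,\qquad c\mapsto B_{c,t}(\alpha,\cdot).$$
This map is surjective, because multiplication by the non-zero polynomial $\alpha G_t$ embeds $A_r$ in $A_d$. Its kernel therefore varies continuously with $(\alpha,t)$. For a nearby rational pair $(\alpha',t')$, the kernel is a rational subspace that meets $V$. So it contains a rational point $c'\in V$, and $c'\in\cS$.

By Poincar\'e duality $\alpha'G_{t'}=0$ on $X=X_{c'}$. We take $E$ to be the sum of the line bundles with classes $N(\ell_i+t'h)$, for a sufficiently divisible $N>0$.
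\end{proof}

\subsection{Three examples}
The second of the following is \cite[Example 9.2]{RT1}.

\begin{lemma}\label{lem:bad}
The polynomials $S_{(n,0)}(x,y)$, for $n\ge2$, and $S_{(1,1,0)}(x,y,z)$ are bad in degree $2$. The polynomial $S_{(2,1,0,0)}(x,y,z/2,z/2)$ is bad in degree $3$.
\end{lemma}
\begin{proof}
For the first, $\nu=1$ and $G=x^n+x^{n-1}y+\dots+y^n$. With $\alpha=ax^2+bxy+cy^2$,
$$[x^{n+1}y^{n+1}]\big(\alpha^2G\,(x+y)^{n-2}\big)=2^{n-2}(a+b+c)^2-a^2-c^2,$$
which has $n_-=2$.

For the second, $\nu=2$ and $G=xy+yz+zx$. Under $[x^2y^2z^2](\alpha\beta G)$ the span of $x^2,y^2,z^2$ is isotropic and is paired perfectly with the span of $yz,zx,xy$. So $n_-=3$.

For the third, $\nu=6-3+1=4$ and $G=(x+y)(y+z)(z+x)+z^3/4$. We must show that $B(\alpha,\beta)=[x^3y^3z^3](\alpha\beta G)$ has at least five positive eigenvalues. The cubics that are symmetric in $x,y$ are orthogonal to the antisymmetric ones. For
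$$\alpha=a(x^3+y^3)+b(x+y)z^2+c(x^2+y^2)z+c'xyz$$
one computes
$$\tfrac12B(\alpha,\alpha)=(b+c+c')^2+(a+c)^2+\tfrac14a^2-(a-b)^2,$$
which gives three positive directions. The vector $z^3$ is isotropic and orthogonal to all such $\alpha$, while $B(z^3,x^2y+xy^2)=2$. This gives a fourth positive direction among symmetric cubics. Finally $(x-y)z^2$ is isotropic and $B((x-y)z^2,x^3-y^3)=-2$, which gives a positive antisymmetric cubic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Write $\lambda'=(\mu_1,\dots,\mu_e)$, allowing zeros. For $i<e$ the difference $\mu_i-\mu_{i+1}$ is the multiplicity of $i$ in $\lambda$. If $r=1$, then either some difference is at least $2$, or two consecutive differences are $0,1$. If $r=2$, then three consecutive differences are $1,1,0$. So there is an interval $J\subset\{1,\dots,e\}$ such that $\mu_J$, after subtracting its last entry from all entries, is $(n,0)$ with $n\ge2$ or $(1,1,0)$ when $r=1$, and is $(2,1,0,0)$ when $r=2$.

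Choose weights $w_1\ge\dots\ge w_e$ that vanish on $J$ and have no other coincidences. By the bialternant formula, the part of $S_\mu$ of highest weight is $S_{\mu_J}(x_J)\prod_{j\notin J}x_j^{\mu_j}$. Substitute for $x_J$ as in Lemma \ref{lem:bad}, and put $x_j=R^{w_j}x$ for $j\notin J$. After rescaling, the result converges as $R\to\infty$ to a monomial times the polynomial in that lemma. So it is bad in degree $r+1$ for large $R$. Proposition \ref{prop:kernel} gives $X$, $E$ and $0\ne\alpha\in H^{r+1,r+1}(X)$ with $\alpha s_\lambda(E)=0$.

In general write $(p,q)=(r+1+a,r+1+b)$. Let $C$ be an elliptic curve and $L$ a product polarization of $C^{a+b}$. The class $\beta=dz_1\cdots dz_a\,d\bar z_{a+1}\cdots d\bar z_{a+b}$ is killed by $c_1(L)$. Hence $s_\lambda(E\boxtimes L)$ kills $\alpha\beta\in H^{p,q}(X\times C^{a+b})$. (The same device is used in \cite{Ch}.)
\end{proof}

\section{Classes with the Hodge-Riemann property in all bidegrees}\label{sec:all}

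\subsection{A factorization statement}
Let $\cM_{a,b}\subset\C[u_1,u_2,w_1,w_2]$ consist of the polynomials of degree $a$ in $u$ and $b$ in $w$, and put $\partial_i=\partial/\partial u_i$. The operators $w_1,w_2,\partial_1,\partial_2$ commute. A form $G(w,\partial)$ of bidegree $(k,k)$ maps $\cM_{b+k,b}$ to $\cM_{b,b+k}$. Call $G$ \emph{regular} if this map is injective for all $b\ge0$, and \emph{Hermitian} if its matrix of coefficients is Hermitian. For a $2\times2$ matrix $A$ write $\ell_A=\sum_{a,b}A_{ab}\partial_aw_b$.

\begin{proposition}\label{prop:nahm}
Suppose $G$ is joined to $\ell_I^k$ by a continuous path of regular Hermitian forms. Then $G$ is a product of $k$ forms $\ell_A$ with $A$ Hermitian and positive semidefinite.
\end{proposition}

The recursion \eqref{eq:nahm} below is the discrete Nahm equation \cite{BA}, and $G=0$ is its spectral curve \cite{MS}. Step 4 is modelled on the convergence of solutions of Nahm's equations on a half-line to commuting triples \cite{Kr}. No results from these papers are needed.

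\begin{proof}
\emph{Step 1: the recursion.} Regularity for $b=0$ says that the coefficient matrix is invertible, so it is positive definite along the path. Scale so that $(w_1\partial_1)^k$ has coefficient $1$. The Cholesky decomposition gives
$$G=\bar\chi(w)\chi(\partial)+\sum_{i=1}^k\bar p_i(w)p_i(\partial),$$
where bars conjugate coefficients, $\chi=\partial_1^k+\cdots$, and $p_1,\dots,p_k$ is a basis of the forms of degree $k$ divisible by $\partial_2$. Let $\mathbf p$ be the column vector of the $p_i$. There are a unique $k\times k$ matrix $\beta_0$ and vector $v$ with
\begin{equation}\label{eq:syz}
(\partial_1-\beta_0\partial_2)\mathbf p=\partial_2\chi\,v.
\end{equation}
They vary continuously along the path. Put $R_0=vv^*$ and define
\begin{equation}\label{eq:nahm}
R_{j+1}=R_j+[\beta_j,\beta_j^*],\qquad\beta_{j+1}=R_{j+1}^{1/2}\beta_jR_{j+1}^{-1/2},
\end{equation}
the second formula applying as long as $R_{j+1}$ is positive definite. With $D_j=\partial_1-\beta_j\partial_2$ and $W_j=w_1-\beta_j^*w_2$, set
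$$L_j=D_jW_j+w_2\partial_2R_j=W_jD_j+w_2\partial_2R_{j+1}.$$
Writing $\sigma=R_{j+1}^{1/2}$, we have $D_{j+1}\sigma=\sigma D_j$ and $W_j\sigma=\sigma W_{j+1}$.

We claim that $\det L_j=G$. By \eqref{eq:syz}, $\beta_0$ represents multiplication by $z$ on $\C[z]/(\chi(z,1))$. So $\det D_0=\chi$ and $\partial_2D_0^{-1}v=\mathbf p/\chi$. Hence
$$\det L_0=\chi\bar\chi\,(1+w_2\partial_2\,v^*W_0^{-1}D_0^{-1}v)=G.$$
Moreover $\sigma^{-1}L_j\sigma^{-1}=W_{j+1}\sigma^{-2}D_{j+1}+w_2\partial_2$ has the same determinant as $D_{j+1}W_{j+1}\sigma^{-2}+w_2\partial_2=L_{j+1}\sigma^{-2}$. This proves the claim.

\emph{Step 2: $R_{j+1}$ is invertible whenever it is defined.} Suppose $R_{j+1}x=0$ with $x\ne0$. Then $u_1\beta_jx+u_2x\in\cM_{1,0}^{\oplus k}$ is killed by $D_j$ and by $L_j$.

Next let $i<j$, let $\sigma=R_{i+1}^{1/2}$, and suppose $L_{i+1}\psi=0$ with $0\ne\psi\in\cM_{a,b}^{\oplus k}$. Putting $\psi'=W_{i+1}\psi\ne0$, the equation reads
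$$\partial_1\psi'=\partial_2(\beta_{i+1}\psi'-w_2\sigma^2\psi).$$
By the Poincar\'e lemma there is $\phi\in\cM_{a+1,b+1}^{\oplus k}$ with $\partial_2\sigma\phi=\psi'$ and $D_{i+1}\sigma\phi=-w_2\sigma^2\psi$. Then $\phi\ne0$ and $D_i\phi=-w_2\sigma\psi$, so
$$L_i\phi=-w_2W_i\sigma\psi+w_2\sigma\psi'=0.$$
Repeating this, we obtain a non-zero $\psi\in\cM_{j+1,j}^{\oplus k}$ with $L_0\psi=0$.

Define a linear map $F:\C[\partial]_k\to\cM_{j+1,j+1}$ by $F(\mathbf p)=W_0\psi$ and $F(\chi)=-w_2v^*\psi$. The equation $L_0\psi=0$ says that $F$ respects the $k$ relations \eqref{eq:syz}. These are independent, so they span the $k$-dimensional kernel of $\C[\partial]_1\otimes\C[\partial]_k\to\C[\partial]_{k+1}$. Hence $\partial_1F(\partial_2f)=\partial_2F(\partial_1f)$ for all $f$ of degree $k-1$. Applying the Poincar\'e lemma $k$ times gives $\phi\in\cM_{j+1+k,j+1}$ with $F(f)=f(\partial)\phi$ for all $f$ of degree $k$, and $\phi\ne0$ since $W_0\psi\ne0$. By the conjugate transpose of \eqref{eq:syz},
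$$G\phi=\big(\bar{\mathbf p}(w)^tW_0-w_2\bar\chi(w)v^*\big)\psi=0.$$
This contradicts regularity.

\emph{Step 3: the recursion never stops.} For $\ell_I^k$ we have $\chi=\partial_1^k$, $p_i=\binom ki^{1/2}\partial_1^{k-i}\partial_2^i$ and $R_0=\operatorname{diag}(k,0,\dots,0)$. The solution of \eqref{eq:nahm} has non-zero entries
$$(\beta_j)_{i+1,i}=\sqrt{\frac{i(k-i)}{(i+j)(i+j+1)}},\qquad(R_{j+1})_{ii}=\frac{(j+1)(k+j+1)}{(i+j)(i+j+1)}.$$
Indeed the second equation of \eqref{eq:nahm} is immediate, and both $R_j+\beta_j\beta_j^*$ and $R_{j+1}+\beta_j^*\beta_j$ are diagonal with entries $(k+j+1-i)/(i+j)$. These $R_{j+1}$ are positive definite. By Step 2, continuity and induction on $j$, every $R_{j+1}$ is defined and positive definite along the whole path.

\emph{Step 4: passing to the limit.} Put $K_j=[\beta_j,\beta_j^*]=R_{j+1}-R_j$. As $\tr R_j$ is constant, the $R_j$ and $K_j$ are bounded. The $\beta_j$ are all conjugate, and they too are bounded: otherwise a subsequence of $\beta_j/\|\beta_j\|$ would converge to a non-zero normal nilpotent matrix.

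Let $\sigma=R_{j+1}^{1/2}$ and use the Hilbert-Schmidt norm. From $\beta_{j+1}\sigma=\sigma\beta_j$ we get
$$\tr(\sigma\beta_{j+1}\sigma\beta_j^*)=\tr(R_{j+1}\beta_j\beta_j^*)=\tr(R_{j+1}\beta_{j+1}^*\beta_{j+1}).$$
Expanding the norm then gives $\|\sigma\beta_{j+1}-\beta_j\sigma\|^2=\tr(R_{j+1}K_{j+1})-\tr(R_{j+1}K_j)$, that is,
$$\tr(R_{j+1}K_{j+1})-\tr(R_jK_j)=\|K_j\|^2+\|\sigma\beta_{j+1}-\beta_j\sigma\|^2.$$
The sequence $\tr(R_jK_j)$ is bounded and non-decreasing, so the right side tends to $0$. Thus $K_j\to0$ and $[R_{j+1},\beta_j]=(\sigma\beta_{j+1}-\beta_j\sigma)\sigma\to0$.

A subsequence of $(\beta_j,R_{j+1})$ therefore converges to a commuting pair $(\beta,R)$ with $\beta$ normal and $R\ge0$. Diagonalize them simultaneously by a unitary matrix, with eigenvalues $z_i\in\C$ and $t_i\ge0$. Since $\det L_j=G$,
\[G=\prod_{i=1}^k\big((w_1-\bar z_iw_2)(\partial_1-z_i\partial_2)+t_iw_2\partial_2\big).\qedhere\]
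\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Proposition \ref{prop:split} gives (1)$\Rightarrow$(2), and (2) implies (3) and (4). Let $(4')$ be statement (4) for direct sums of ample line bundles. It remains to prove $(3)\Rightarrow(4')\Rightarrow(1)$.

Assume (3). Restricting to complete intersections and using the Lefschetz hyperplane theorem, which applies as $k\ge1$, we see that $h^lg(E)$ has the Hodge-Riemann property in all bidegrees for all $l\ge0$. By Lemma \ref{lem:decomp} it satisfies the index bound. By homogeneity and continuity so does $h^lg(\omega_1,\dots,\omega_e)$, for any nef real divisor classes $h,\omega_i$ on a projective manifold. Lemma \ref{lem:strict} and \eqref{eq:P1} now give $(4')$.

Assume $(4')$, and scale so that $g(1,\dots,1)=1$. Let $T=\C^2/\Z[i]^2$. A positive definite Hermitian matrix $A$ over $\Z[i]$ gives an ample class $\omega_A=\frac i2\sum A_{ab}\,dz_a\,d\bar z_b$ on $T$. Put
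$$u_1=dz_2,\qquad u_2=-dz_1,\qquad w_b=\tfrac i2\,dz_1\,d\bar z_b\,dz_2.$$
Then $\omega_Au_a=\sum_bA_{ab}w_b$ and $\omega_Aw_b=0$. Taking symmetric tensors in these four classes embeds $\bigoplus_{a+b=N}\cM_{a,b}$ in $H^*(T^N)=H^*(T)^{\otimes N}$, and the sum of the pullbacks of $\omega_A$ acts on it as the derivation $\ell_A$. For $N=2b+k$ the space $\cM_{b+k,b}$ lies in $H^{3b+k,b}(T^N)$, and $(3b+k)+b+k=\dim T^N$.

So for such matrices $A_1,\dots,A_e$, statement $(4')$ shows that the Hermitian forms
$$g\big(s\ell_{A_1}+(1-s)\ell_I,\dots,s\ell_{A_e}+(1-s)\ell_I\big),\qquad0\le s\le1,$$
are regular. By Proposition \ref{prop:nahm}, $G_A=g(\ell_{A_1},\dots,\ell_{A_e})$ is a product of positive semidefinite forms of bidegree $(1,1)$. These tuples $A$ are Zariski dense in $M_2(\C)^e$, and the products of $(1,1)$-forms form a Zariski closed set. Hence $G_A$ is a product of $(1,1)$-forms for every tuple of complex matrices.

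Suppose $g$ has a factor $f$ of degree at least $2$ that is irreducible over $\C$. Then $e\ge3$, and by Bertini's theorem $f$ cuts out a reduced irreducible curve $\Gamma$ on a general plane in $\P^{e-1}$. Three suitable $(1,1)$-forms define a double cover of this plane by $\P^1\times\P^1$, branched along a conic that meets $\Gamma$ transversally. The preimage of $\Gamma$ is reduced. It is irreducible, since it is smooth at the single point above an intersection with the conic. So some non-zero $G_A$ has an irreducible factor of bidegree $(\deg f,\deg f)$, a contradiction.

Thus $g=\prod_jl_j$ with complex linear forms $l_j$, which we scale so that $l_j(1,\dots,1)=1$. For $a\in\Z_{>0}^e$ take $A_i=\operatorname{diag}(1,a_i)$. Then $w_1\partial_1+l_j(a)w_2\partial_2$ divides $G_A$. If $l_j(a)\ne0$ this factor is irreducible, hence proportional to a positive semidefinite form. So $l_j(a)\ge0$ for all such $a$, and the coefficients of $l_j$ are real and non-negative.\qed

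\section{Questions and extensions}\label{sec:questions}

\subsection{Other polynomials}
The proof of $(4')\Rightarrow(1)$ does not use the symmetry of $g$. So a homogeneous polynomial of positive degree has the Hodge-Riemann property in all bidegrees, for all choices of K\"ahler classes, exactly when it is split. For a single fixed bidegree we have treated Schur classes, and we do not classify their linear combinations.

\subsection{Real twists}
The twists in Theorem \ref{thm:B}(4) cannot be dropped in general. For an ample bundle, the determinant of $c_2+sc_1^2:H^{d-2}(X)\to H^{d+2}(X)$ in rational bases is a non-zero rational polynomial in $s$. So for transcendental $s>0$ this class always has the Hard Lefschetz property, although it is not split when $e\ge3$.

\begin{question}
Can one restrict to $t=0$ in Theorem \ref{thm:B}(4) when $g$ has rational coefficients?
\end{question}

Theorem \ref{thm:A} shows that one can when $g$ is a Schur polynomial.

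\end{document}
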